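\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{An El-Zahar theorem for dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $n=n_1+\cdots+n_m$, where each $n_i\ge3$ and exactly $q$ of the $n_i$ are odd. El-Zahar conjectured that every $n$-vertex graph of minimum degree at least $\frac{n+q}{2}$ contains disjoint cycles of lengths $n_1,\ldots,n_m$, and Abbasi proved this for large $n$. For digraphs, Molla and Treglown showed that minimum semi-degree $\frac{n+m}{2}+o(n)$ suffices, and asked for a sharp analogue of the conjecture. We prove that minimum semi-degree $\frac{n+q}{2}+o(n)$ forces disjoint directed cycles of lengths $n_1,\ldots,n_m$. This is asymptotically best possible for every partition of $n$. The same bound holds for all orientations of the cycles in which no cycle has net length two.

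For directed cycles we also remove the error term whenever a positive proportion of the vertices lie on cycles that are odd or have length at least $16$. For every such partition of a large integer $n$, the threshold is exactly $\frac{n+q}{2}$.
\end{abstract}

\section{Introduction}
Given integers $n_1,\ldots,n_m\ge3$ with sum $n$, which degree condition forces an $n$-vertex (di)graph to split into cycles of these lengths? Throughout, $q$ denotes the number of odd $n_i$, so that $\sum_i\lceil n_i/2\rceil=\frac{n+q}2$. For graphs, the expected answer is the following.

\begin{conjecture}[El-Zahar \cite{EZ}]\label{ez}
Every $n$-vertex graph $G$ with $\delta(G)\ge\frac{n+q}2$ contains disjoint cycles of lengths $n_1,\ldots,n_m$.
\end{conjecture}

Abbasi \cite{Ab} proved Conjecture \ref{ez} for large $n$. In a digraph $D$, the natural parameter is the \emph{minimum semi-degree} $\delta^0(D)$, the smallest of all in- and out-degrees. El-Zahar's bound is known to be correct for a single directed cycle, by Ghouila-Houri's theorem \cite{GH}. It is also correct for directed triangles when $n$ is large, as was conjectured by Czygrinow, Kierstead and Molla \cite{CKM} and proved by Treglown \cite{Tr}. For long cycles, the theorem of Cheng, Wang and Yan on perfect $H$-subdivision tilings gives the following when $H$ is a $2$-cycle.

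\begin{theorem}[{\cite[Theorem 1.5]{CWY}}]\label{cwy}
Let $0<1/C\ll\alpha,\beta\ll1$. Suppose that $n\ge Cm$, that each $n_i\ge8$, and that $\sum_{n_i<\alpha n}n_i\le\beta n$. Then every $n$-vertex digraph $D$ with $\delta^0(D)\ge\frac{n+m}2$ contains disjoint directed cycles of lengths $n_1,\ldots,n_m$.
\end{theorem}

We call any orientation of a $2$-regular graph a \emph{cycle factor}, and we call it \emph{directed} if all its cycles are directed. Molla and Treglown recently treated all cycle factors, at the price of an error term.

\begin{theorem}[{\cite[Theorem 1.7]{MT}}]\label{mt}
Let $\eps>0$ and let $n$ be sufficiently large. Every $n$-vertex digraph $D$ with $\delta^0(D)\ge\frac{n+m}2+\eps n$ contains every $n$-vertex cycle factor with $m$ cycles.
\end{theorem}

Both bounds count all the cycles, whereas El-Zahar's bound counts only the odd ones. For a factor of directed $4$-cycles, for instance, Theorem \ref{mt} requires about $5n/8$ rather than $n/2$. Molla and Treglown asked for a digraph analogue of Conjecture \ref{ez} that is sharp for every choice of cycles. The \emph{net length} of an oriented cycle is the absolute difference between its numbers of forward and backward arcs. The bound $(1/2+o(1))n$ was obtained in \cite[Corollary 1.3]{MT} for factors of a fixed cycle of net length zero. That proof uses a homomorphism into a directed path, which a directed cycle does not have.

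Our first result gives the asymptotic threshold for every directed cycle factor, and more generally for every cycle factor without cycles of net length two.

\begin{theorem}\label{main1}
For every $\eps>0$ there is $n_0$ such that the following holds for all $n\ge n_0$. Let $F$ be an $n$-vertex cycle factor with $q$ odd cycles and $p$ cycles of net length two. Then every $n$-vertex digraph $D$ with $\delta^0(D)\ge\frac{n+q+p}2+\eps n$ contains $F$. In particular, $\delta^0(D)\ge\frac{n+q}2+\eps n$ forces disjoint directed cycles of any lengths $n_1,\ldots,n_m\ge3$ with sum $n$.
\end{theorem}

Our second result gives the exact threshold.

\begin{theorem}\label{main2}
For every $\eps>0$ there is $n_0$ such that the following holds. Let $n=n_1+\cdots+n_m\ge n_0$, where each $n_i\ge3$ and the parts that are odd or at least $16$ have sum at least $\eps n$. If $D$ is an $n$-vertex digraph with
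\[\delta^0(D)\ge\sum_{i=1}^m\Big\lceil\frac{n_i}2\Big\rceil=\frac{n+q}2,\]
then $D$ contains disjoint directed cycles of lengths $n_1,\ldots,n_m$.
\end{theorem}

The bound cannot be lowered for any partition. Take a complete digraph and delete all arcs inside a set of $\frac{n-q}2+1$ vertices. The result has minimum semi-degree $\frac{n+q}2-1$. It contains no spanning cycle factor with $q$ odd cycles, because such a factor has independence number $\frac{n-q}2$.

Theorem \ref{main2} contains Theorem \ref{cwy}, with $q$ in place of $m$. It does not cover the partitions in which all but $o(n)$ vertices lie on even cycles of length at most $14$; for these we prove only Theorem \ref{main1}. For cycles of equal length we obtain the following.

\begin{corollary}
Fix $\ell\ge3$ and let $n$ be a sufficiently large multiple of $\ell$. The least minimum semi-degree forcing a factor of directed $\ell$-cycles in an $n$-vertex digraph is exactly $\lceil\ell/2\rceil n/\ell$ if $\ell$ is odd or $\ell\ge16$, and is $(1/2+o(1))n$ otherwise.
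\end{corollary}

The main new ingredient is Lemma \ref{key}, which gives a perfect fractional tiling by directed $\ell$-cycles at semi-degree one half, for every even $\ell\ge4$. We combine it with the regularity and stability methods and with the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Linear programming duality has been used for tiling problems before; see for example \cite{MS}.

\step{Organization.} Section 2 contains the notation, the fractional tiling lemma and an outline of the proofs. Section 3 treats the non-extremal case and proves Theorem \ref{main1}. Section 4 treats three extremal cases and completes the proof of Theorem \ref{main2}. Section 5 discusses what remains open.

\section{Preparations for Theorems \ref{main1} and \ref{main2}}
\subsection{Definitions and notations}
Digraphs are finite and may contain $2$-cycles. Only auxiliary digraphs may have loops. If $uv$ is an arc, we write $u\to v$ and say that $u$ \emph{dominates} $v$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$, and $e(X,Y)$ is the number of arcs from $X$ to $Y$. Walks are directed, and the \emph{order} of a walk is its number of terms. A \emph{closed $\ell$-walk} is a cyclic sequence $c_0\to\cdots\to c_{\ell-1}\to c_0$. Given a function $y$ on the vertices, the \emph{weight} of a walk or of a homomorphic image is the sum of $y$ over its vertices, counted with multiplicity. Constants in hierarchies are chosen from right to left, and inessential roundings are ignored.

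For an $n$-vertex cycle factor $F$ we define $q$ and $p$ as in Theorem \ref{main1}. We write $a=a(F)=\frac{n-q}2$ for its independence number. A cycle is \emph{long} if it has length at least $16$. An $n$-vertex digraph is \emph{$\nu$-stable} if $e(X,Y)\ge\nu n^2$ for all vertex sets $X,Y$, possibly intersecting, of size at least $(1/2-\nu)n$.

Let $Ex(n)$ be the digraph with three vertex classes $A_0,A_1,A_2$, as equal in size as possible, and all arcs from $A_i$ to $A_i\cup A_{i+1}$ (indices modulo $3$). We use the following results on triangles.

\begin{theorem}[Treglown {\cite[Theorems 1.3, 5.1 and 5.3]{Tr}}]\label{tri}
Let $0<1/n\ll\gamma\ll\tau\ll1$ with $3\mid n$. An $n$-vertex digraph $D$ has a factor of directed triangles if either

(i) $\delta^0(D)\ge2n/3$, or

(ii) $\delta^0(D)\ge(2/3-\gamma)n$, every set of at least $n/3$ vertices spans more than $\tau n^2$ arcs, and adding at most $\tau n^2$ arcs to $D$ never yields a digraph containing $Ex(n)$.
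\end{theorem}

\subsection{Fractional tilings by even cycles}
We first need an Ore-type statement. The choice below of a vertex with few out-neighbours inside a neighbourhood is borrowed from the work of Kelly, K\"uhn and Osthus \cite{KKO} on short cycles in oriented graphs.

\begin{lemma}\label{ore}
Let $\ell\in\{4,6\}$, and let $Q$ be a digraph that has a walk of order $\ell-1$ but no closed $\ell$-walk. Let $\mu$ be a positive probability measure on $V(Q)$, and put $f(v)=\mu(N^+(v))$ and $g(v)=\mu(N^-(v))$. Then some walk of order $\ell-1$, from $u$ to $v$ say, satisfies $g(u)+f(v)\le\frac{\ell-2}{\ell-1}$.
\end{lemma}
\begin{proof}
Suppose instead that
\begin{equation}\label{star}
g(u)+f(v)>\tfrac{\ell-2}{\ell-1}\quad\text{for every walk of order $\ell-1$ from $u$ to $v$.}
\end{equation}
Summing \eqref{star} around a closed walk shows that the average of $f+g$ on it exceeds $\frac{\ell-2}{\ell-1}$. The digraph $Q$ has no loops or $2$-cycles. Hence, by averaging, every nonempty set $K$ contains a vertex $v$ with $\mu(N^+(v)\cap K)\le\mu(K)/2$. All our assumptions are preserved when every arc is reversed.

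\step{Case 1: $\ell=4$.} Call $x$ \emph{out-rich} if $N^+(x)$ spans an arc, and \emph{in-rich} if $N^-(x)$ does. For an out-rich $x$, let $K$ be the set of heads of arcs inside $N^+(x)$, and choose $x^+\in K$ as above. Then $\mu(N^+(x^+)\cap N^+(x))\le f(x)/2$. The vertex $x^+$ is in-rich, and $N^+(x^+)$ is disjoint from $N^-(x)$ and from $N^-(z)$ for every $z\in N^-(x)$. Define $x^-$ symmetrically for an in-rich $x$. We obtain two facts.

(a) If $x$ is both out-rich and in-rich, then $f(x)+g(x)<2/3$. Indeed, $g(x^-)+f(x^+)\le1-(f(x)+g(x))/2$.

(b) If $x$ is out-rich but not in-rich, then $g(x)<1/3$. Indeed, for $z\in N^-(x)$ the sets $N^-(z)$, $N^+(x^+)$ and $N^-(x)$ are pairwise disjoint. Symmetrically, if $x$ is in-rich but not out-rich, then $f(x)<1/3$.

Suppose that out-rich vertices exist, and choose one, $x$, with $g(x)$ minimum. If $g(x)\le1/3$, then \eqref{star} gives $f(x^+)>2/3-g(x)\ge1/3$. So $x^+$ is out-rich by (b), and $g(x^+)<g(x)$ by (a), which is impossible. Thus every out-rich vertex has $g>1/3$, and symmetrically every in-rich vertex has $f>1/3$. By (b), $x$ is also in-rich, and this contradicts (a). Hence $Q$ has no transitive triangle.

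Consequently no vertex is adjacent to three consecutive vertices of a directed cycle. The average of $f+g$ on such a cycle would be at most $2/3$, so $Q$ is acyclic. Let $v_1v_2v_3\cdots$ be a longest walk. Then $g(v_1)=0$, and so $f(v_3)>2/3$. For $z\in N^+(v_3)$, the sets $N^-(v_2)$, $N^+(v_3)$ and $N^+(z)$ are pairwise disjoint. Thus $g(v_2)+f(z)<1/3$, contrary to \eqref{star}.

\step{Case 2: $\ell=6$.} Now $Q$ has no directed triangle. We claim that if $f(x)\ge2/5$ and there is a walk of order $4$ from $u$ to $x$, then
\begin{equation}\label{six}
g(u)>f(x)+g(x)-1/5\qquad\text{and}\qquad u\not\to x.
\end{equation}
Put $X=N^+(x)$, and note that no arc goes from $X$ to $N^-(x)$. Suppose that every vertex of $X$ has an out-neighbour in $X$. The set $K$ of last vertices of walks of order $4$ in $X$ is then nonempty, and $N^+(K)\cap X\subseteq K$. So some $x'\in K$ has $g(x)+f(x')\le1-f(x)/2\le4/5$, contrary to \eqref{star}. Hence some $x'\in X$ has no out-neighbour in $X$. Then $f(x')\le1-f(x)-g(x)$, and \eqref{star} gives the inequality in \eqref{six}. If $u\to x$, then $N^-(u)$, $N^+(x')$ and $X$ are pairwise disjoint, which again contradicts \eqref{star}. This proves the claim.

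After reversing all arcs if necessary, we can find a vertex $x$ with $f(x)\ge2/5$ and $f(x)+g(x)>4/5$ that ends a walk $uu_1u_2x$. If $Q$ has a directed cycle, take a suitable vertex on it; otherwise take the fifth vertex of a longest walk. By \eqref{six} we have $g(u)>3/5$, so there is a closed walk $uu_1u_2xz$. The sum of $f+g$ on this walk exceeds $4$, so some vertex $v$ is adjacent to all five of its terms. As there is no directed triangle, $v$ dominates all five or is dominated by all five. In the first case the walk $vu_1u_2x$ contradicts \eqref{six}. In the second case the walk $uu_1u_2v$ contradicts the reversed form of \eqref{six}, since $g(u)\ge2/5$.
\end{proof}

\begin{lemma}\label{key}
Let $R$ be a digraph, possibly with loops. Let $\mu$ be a probability measure on $V(R)$ with $\mu(N^+(v)),\mu(N^-(v))\ge1/2$ for all $v$. Then for every even $\ell\ge4$ there is a random closed $\ell$-walk in $R$ each of whose terms has law $\mu$.
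\end{lemma}
\begin{proof}
We may assume that $\mu$ is positive. Two such random walks can be coupled so that they start at the same vertex, and then concatenated. So it suffices to treat $\ell\in\{4,6\}$.

Assign numbers $z_T\ge0$ to the closed $\ell$-walks $T$ so that the load of each vertex $v$, counted with multiplicity, is at most $\mu(v)$. Subject to this, maximise $\ell\sum_Tz_T$. If the maximum is $1$, choose $T$ with probability $\ell z_T$ and rotate it uniformly at random; this proves the lemma.

Suppose that the maximum is less than $1$, and call $T$ a \emph{tile} if $z_T>0$. Duality and complementary slackness give a function $y\ge0$ on $V(R)$ with three properties. Every closed $\ell$-walk has weight at least $\ell$, every tile has weight exactly $\ell$, and every vertex that is not fully loaded lies in $U=\{v:y(v)=0\}$. In particular, $U\ne\emptyset$.

\step{Case 1: $R[U]$ has a walk of order $\ell-1$.} Let $Z=\{v:y(v)\ge\ell\}$. A tile meeting $Z$ has $\ell-1$ terms in $U$. Since $Z$ is fully loaded and $U$ is not, $\mu(U)>(\ell-1)\mu(Z)$. If a walk of order $\ell-1$ in $U$ goes from $u$ to $v$, then $N^-(u)\cap N^+(v)\subseteq Z$. The degree condition therefore gives
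\[\mu(N^-(u)\cap U)+\mu(N^+(v)\cap U)\ge\mu(U)-\mu(Z)>\tfrac{\ell-2}{\ell-1}\,\mu(U).\]
As $R[U]$ has no closed $\ell$-walk, this contradicts Lemma \ref{ore}.

\step{Case 2: a longest walk $P$ in $R[U]$ has order $j\le\ell-2$.} Let $P$ go from $u$ to $v$. For a vertex $c$, let $h(c)$ count how many of the relations $c\to u$ and $v\to c$ hold. Then $h$ vanishes on $U$ and has mean at least $1$. So some tile $c_0\cdots c_{\ell-1}$ has $\sum_ih(c_i)>\ell$. Consequently,
\begin{equation}\label{shift}
\text{for every $d$ there is an $i$ with $c_i\to u$ and $v\to c_{i+d+1}$.}
\end{equation}
Take $d=j$. Replacing $c_{i+1},\ldots,c_{i+j}$ by $P$ cannot decrease the weight, so these $j$ terms lie in $U$. Hence at least $j+1$ other terms have $h=2$. Thus $2j+1\le\ell$, which implies that $j+1$ divides $\ell$. If $h(c)=2$, then repeating the closed walk $Pc$ shows that $y(c)\ge j+1$. Therefore $(j+1)^2\le\ell$, so $j=1$ and $u=v$.

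If $\ell/2$ terms had $h=2$, all the others would lie in $U$, and $\sum_ih(c_i)$ would equal $\ell$. So $\ell=6$, exactly two terms have $h=2$, and exactly one term, say $c_0$, has $h=0$. In particular $\sum_ih(c_i)=7$, and $c_0$ is the only term in $U$. For $i\ne0$, the vertex $u$ cannot replace $c_i$, so at most one of $c_{i-1}\to u$ and $u\to c_{i+1}$ holds. As the total is $7$, exactly one holds for each $i\neq0$, and both hold for $i=0$. Taking $i=0,1,5$ gives
\[u\to c_1,\qquad u\to c_2,\qquad c_4\to u,\qquad c_5\to u.\]
By \eqref{shift} with $d=0$, we have $c_k\to u\to c_{k+1}$ for some $k\in\{1,2,3,4\}$. If $k\ge2$, the closed $6$-walk $uc_2\cdots c_kuc_{k+1}\cdots c_5$ has weight $6-y(c_1)<6$. If $k=1$, the closed $6$-walk $uc_1uc_2c_3c_4$ has weight $6-y(c_5)<6$. Both are impossible.
\end{proof}

\subsection{Proof structure for the main theorems}
\noindent$\bullet$ \textbf{Non-extremal case.} We embed a small part of $F$ so that it can absorb any few leftover vertices (Lemma \ref{absorb}). We then embed almost all the rest of $F$ by regularity (Lemma \ref{cover}). This step needs a random homomorphism from $F$ that loads the reduced digraph evenly, which we obtain from Lemma \ref{key}. For Theorem \ref{main2} we must also recover a small loss in the degrees. We do so by using the odd cycles or the long cycles (Lemma \ref{frac}).

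\smallskip
\noindent$\bullet$ \textbf{Extremal case.} Three situations remain. In the first, $q$ is linear in $n$ and $D$ has an almost independent set of size $a$. In the second, $q=o(n)$ and $D$ is not stable. In the third, $F$ consists almost entirely of triangles. In each we use the exact degree condition to place the few atypical vertices and to balance the class sizes.

\section{Non-extremal case: proofs of Theorems \ref{main1} and \ref{main2}}
This section proves the following statement.

\begin{proposition}\label{nonext}
Let $0<1/n\ll\gamma\ll\nu\ll1$. An $n$-vertex digraph $D$ contains an $n$-vertex cycle factor $F$ under each of the following conditions.
\begin{itemize}
\item[(N1)] $F$ is directed, $q\le\gamma n$, and at least $\nu n$ vertices lie on long cycles. Moreover, $\delta^0(D)\ge n/2$ and $D$ is $\nu$-stable.
\item[(N2)] $F$ is directed, $q\ge8\nu n$, and at least $\nu n$ vertices lie outside triangles. Moreover, $\delta^0(D)\ge\frac{n+q}2$ and every set of $a$ vertices spans at least $\nu n^2$ arcs of $D$.
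\item[(N3)] At least $\nu n$ vertices of $F$ lie outside triangles, and $\delta^0(D)\ge\frac{n+q+p}2+4\nu n$.
\end{itemize}
\end{proposition}

Under (N2) or (N3) we have $\delta^0(D)\ge(1/2+4\nu)n$. So $D$ is again $\nu$-stable, and any two vertices have at least $8\nu n$ common neighbours in any prescribed directions.

\subsection{Absorbing and covering lemmas}
\begin{lemma}\label{frac}
Let $0<\gamma\ll\nu\ll1$ and let $F$ be an $n$-vertex cycle factor. Let $R$ be a digraph with uniform probability measure $\mu$, and put $\delta=\delta^0(R)/|V(R)|$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $F$ is directed, $q\le\gamma n$, at least $\nu n$ vertices lie on long cycles, $\delta\ge1/2-\gamma$, and $R$ has an arc from $X$ to $Y$ whenever $\mu(X),\mu(Y)\ge1/2-\nu$.
\item[(ii)] $F$ is directed, $q\ge\nu n$, $\delta\ge\frac{n+q}{2n}-\gamma$, and every independent set of $R$ has measure at most $a/n-\nu$.
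\item[(iii)] $\delta>\frac{n+q+p}{2n}$.
\end{itemize}
Then there is a random homomorphism $F\to R$ under which each $v\in V(R)$ has $n\mu(v)$ preimages in expectation.
\end{lemma}
\begin{proof}
By the separating hyperplane theorem, it suffices to find, for every $y:V(R)\to\mathbb R$, a homomorphism of weight at most $n\,\E_\mu y$.

\step{Condition (i).} We may assume that $y\ge0$, that $y(v_0)=0$ for some $v_0$, and that $\E_\mu y=1$. Add a looped vertex $*$ of weight zero, joined both ways to all vertices. Writing $\mathbf 1_v$ for the point mass at $v$, put
\[\mu'=(1-2\gamma)\mu+2\gamma\mathbf 1_*,\qquad \mu''=(1-\nu)\mu'+\nu\mathbf 1_{v_0}.\]
All in- and out-neighbourhoods now have $\mu'$-measure at least $1/2$.

We check that $\mu''(N^+(S))\ge\mu'(S)$ for every nonempty $S$. If $*\in S$ or $\mu'(S)>1/2$, then $N^+(S)$ contains every vertex. If $\mu'(S)\le1/2-\nu$, it suffices that $\mu''(N^+(S))\ge(1-\nu)/2$. In the remaining case, (i) gives $\mu''(N^+(S))\ge(1-\nu)(1/2+\nu)\ge1/2$. The same argument applies to $N^-(S)$. By the weighted form of Hall's theorem, there is a random walk $x\to z\to x'$ in which $x$ and $x'$ have law $\mu'$ and $z$ has law $\mu''$.

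Form an auxiliary digraph on the walks of order $3$, with an arc from $P$ to $P'$ when the last vertex of $P$ dominates the first vertex of $P'$. With the law of $xzx'$ as its measure, it satisfies the hypothesis of Lemma \ref{key}. Taking $\ell=4$ there, we obtain a random closed $12$-walk $T_{12}$ of expected weight at most $12-4\nu$, whose first term has law $\mu'$. Lemma \ref{key} also gives closed walks $T_4$ and $T_6$, of lengths $4$ and $6$, all of whose terms have law $\mu'$. Couple the three walks so that they start at the same vertex $x$. They all avoid $*$ with probability at least $1-44\gamma$. We condition on this event, which multiplies the expected weights by at most $1+50\gamma$.

The vertices with $y>2/\nu$ have measure at most $\nu/2$. So (i) gives closed walks $T_3$ and $T_5$, of lengths $3$ and $5$, that start at $x$ and whose other terms have $y\le2/\nu$. Their expected weights are at most $10/\nu$.

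Consider a cycle of $F$ of length $\ell$. Wind it $\lfloor(\ell-3)/12\rfloor$ times around $T_{12}$; this is at least $\ell/26$ times if the cycle is long. Complete it with copies of $T_4$ and $T_6$, and with one copy of $T_3$ or $T_5$ if $\ell$ is odd. The expected total weight is at most
\[(1+50\gamma)n+10q/\nu-4\nu^2n/26<n.\]

\step{Conditions (ii) and (iii).} Put $s=2a/n+3\gamma$ under (ii), and $s=1-(q+p)/n$ under (iii). Then $2(1-\delta)<s\le1$. Take the part of $\mu$ of total mass $s$ on which $y$ is smallest, using only part of one vertex if necessary. Let $W$ be its support and let $\lambda$ be its normalisation. From now on we work in $R[W]$, where all neighbourhoods have $\lambda$-measure greater than $1/2$. Put $M=\max_Wy$, $u=M-y\ge0$ and $\bar u=\E_\lambda u$. Since $\E_\mu y\ge M-s\bar u$, it suffices to find a homomorphism $F\to R[W]$ of $u$-weight at least $s\bar un$.

Oriented paths and cycles of net length zero map homomorphically to a directed $4$-cycle. A cycle of net length $k\geq4$ maps to a directed $k$-cycle. So by Lemma \ref{key}, an even $\ell$-cycle whose net length is not two has an image of $u$-weight at least $\ell\bar u$. Any other $\ell$-cycle has an image of $u$-weight at least $(\ell-1)\bar u$: map all but one vertex by Lemma \ref{key}, and send the last to a common neighbour. The total is at least $(n-q-p)\bar u$. This settles (iii), and it settles (ii) when $\bar u=0$.

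Assume (ii), scale so that $\bar u=1$, and put $c=6\gamma/\nu$. At least $\nu n/2$ odd cycles of $F$ have length at most $2/\nu$. So it suffices to find, for each odd $\ell$ with $3\le\ell\le2/\nu$, a closed $\ell$-walk of $u$-weight at least $\ell-1+c$. Suppose that there is none, and put $\tau=2\ell\sqrt c$. We claim that there are sets $X,Y\subseteq W$ such that
\begin{equation}\label{XY}
\lambda(X),\lambda(Y)\ge1/2-\tau,\qquad e(X,Y)=0,\qquad\text{and $X$ spans no closed $\ell$-walk.}
\end{equation}

Put $w=u-1$, so that $\E_\lambda w=0$. Every walk of order $\ell-1$ can be closed by one more vertex, so it has $w$-weight less than $c$. Let $g(z)$ be the largest $w$-weight of a walk of order $\ell-2$ starting at $z$. Then $\E_\lambda g\ge0$ by Lemma \ref{key}, and $w(x)+g(z)<c$ for every arc $xz$. Let $t=\max w$ and $t'=\max g$. By considering the neighbourhoods of the maximising vertices, we see that each of the inequalities $g\le c-t$ and $w\le c-t'$ holds on a set of measure at least $1/2$. Taking means gives $|t-t'|\le c$.

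Suppose first that $t>\sqrt c$. Let $X=\{w>t/2\}$ and $Y=\{g>t/2\}$. Then $e(X,Y)=0$, and $X$ spans no walk of order $\ell-1$. The nonnegative function $t-w$ has mean $t$. It is at least $2t-2c$ on a set of measure at least $1/2$, and at least $t/2$ outside $X$. Hence
\[t\ge t-c+\tfrac t2\big(\tfrac12-\lambda(X)\big),\]
so $\lambda(X)\ge1/2-2\sqrt c$. The same calculation with $t+c-g$ gives $\lambda(Y)\ge1/2-2\sqrt c$.

Suppose next that $t\le\sqrt c$. By Markov's inequality for $t-w$, the set $W'=\{w\ge-1/(2\ell)\}$ has measure at least $1-\tau$. It spans no closed $\ell$-walk, since such a walk would have $u$-weight at least $\ell-1/2$. Take a walk of order $\ell-2$ in $W'$, from $x$ to $x'$ say. Then $X=N^+(x')\cap W'$ and $Y=N^-(x)\cap W'$ satisfy \eqref{XY}. This proves the claim.

The set $X\cap Y$ is independent, so it has $\lambda$-measure at most $1/2-\nu$. Thus $\lambda(X\setminus Y)\ge\nu-\tau$. Each vertex of $X$ dominates all of $W\setminus Y$ except for a set of measure at most $\tau$. Since $\tau\ll\nu$, three random vertices of $X\setminus Y$ span all six arcs with positive probability. So $X$ spans a closed $\ell$-walk, contrary to \eqref{XY}.
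\end{proof}

In the next two lemmas, $D$ and $F$ are as in Proposition \ref{nonext}, and $1/n\ll\beta\ll\theta\ll\gamma$. A \emph{small part} of $F$ is a subdigraph of order at most $30\theta n$ consisting of whole cycles and at most one path, where the path misses at least five vertices of its cycle. Given a small part $F_1$, a \emph{remainder} is a set $F_0\subseteq V(F)\setminus V(F_1)$ of size at most $3\beta n$ such that $F[F_0]$ has no isolated vertex.

\begin{lemma}[Absorbing Lemma]\label{absorb}
There are a small part $F_1$ and an embedding $\psi$ of $F_1$ into $D$ with the following property. If $\psi$ extends to an embedding of $F-F_0$ for some remainder $F_0$, then $D$ contains $F$.
\end{lemma}
\begin{proof}
Put $k=11$ under (N1) and $k=3$ otherwise. Let $t=\theta n$ and $c=\nu^5/4$. Choose a small part $F_1$ containing disjoint subpaths $P_1,\ldots,P_t$ of order $k$. We require the gaps that they leave on a cycle to have at least two vertices under (N1), and at least one vertex otherwise. This is possible by using the long cycles or the cycles of length at least $4$, respectively.

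Let $Q$ be a copy of $P_i$ in $D$ with penultimate vertex $z$. Say that $Q$ \emph{accepts} a vertex $v\notin V(Q)$ if $(V(Q)\setminus\{z\})\cup\{v\}$ spans a copy of $P_i$ with the same first and last vertices as $Q$. Call $Q$ a \emph{switcher at $z$} if it accepts at least $cn$ vertices.

We claim that for each $i$ and all $z\ne v$, at least $cn^{k-1}$ switchers at $z$ accept $v$. For $k=3$, choose both ends among the suitable common neighbours of $z$ and $v$. For $k=11$, say that a vertex $b$ \emph{fits} an arc $xx'$ if $x\to b\to x'$. By stability, every vertex fits at least $\nu n^2$ arcs. Hence at least $\nu n^2/2$ arcs are each fitted by at least $\nu n/2$ vertices. Choose one such arc $x_1x_1'$, an arc $x_2x_2'$ fitted by $v$, and an arc $x_3x_3'$ fitted by $z$. Join $x_1x_1'$, $x_2x_2'$ and $x_3zx_3'$ in this order, using two new vertices for each link. Stability gives at least $\nu n^2$ choices for each link, and only $O(n^9)$ choices in total repeat a vertex or use $v$. Each resulting path is a switcher that accepts $v$, as claimed.

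Independently for each $i$, choose a uniformly random vertex $z_i$, and then a uniformly random switcher $Q_i$ at $z_i$ among the copies of $P_i$. A given vertex lies on $Q_i$ with probability at most $k/(cn)$. So with probability at least $1/2$, at most $\sqrt\theta\,t$ of the $Q_i$ meet another one. Discard these, and let $Z$ be the set of surviving vertices $z_i$. By the Chernoff and bounded differences inequalities and a union bound, some outcome has the following properties.
\begin{itemize}
\item[(a)] For every switcher $Q$ and every vertex $v$, there are at least $c^2t/3$ surviving indices $j$ such that $Q$ accepts $z_j$ and $Q_j$ accepts $v$.
\item[(b)] If each of $X,Y$ is the in- or out-neighbourhood of a vertex, then $e(X\cap Z,Y\cap Z)\ge\nu t^2/2$.
\end{itemize}
Map each surviving $P_i$ to $Q_i$. Extend this greedily to an embedding $\psi$ of $F_1$, closing each gap by stability or by a common neighbour.

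Now suppose that $\psi$ extends to $F-F_0$, and let $W$ be the set of the $|F_0|$ uncovered vertices. By (b), we can greedily map $F_0$ injectively onto a set $Z_0\subseteq Z$ so that all arcs meeting $F_0$ are preserved. Here the last two vertices of each component of $F[F_0]$ are chosen together. The vertices of $Z_0$ are now used twice. Match each $z_i\in Z_0$ to its own vertex $v_i\in W$. By (a), choose distinct vertices $z_{j(i)}\in Z\setminus Z_0$ such that $Q_i$ accepts $z_{j(i)}$ and $Q_{j(i)}$ accepts $v_i$. Let $Q_i$ exchange $z_i$ for $z_{j(i)}$, and let $Q_{j(i)}$ exchange $z_{j(i)}$ for $v_i$. The result is an embedding of $F$.
\end{proof}

\begin{lemma}[Covering Lemma]\label{cover}
Every embedding of a small part $F_1$ into $D$ extends to an embedding of $F-F_0$ for some remainder $F_0$.
\end{lemma}
\begin{proof}
Choose $1/n\ll\eps'\ll d,1/L\ll\beta$. Delete the image of $F_1$ from $D$, leaving $n'$ vertices. Apply the diregularity lemma \cite{AS} with parameters $\eps'$ and $d$ to what remains, and let $R$ be the reduced digraph, with $r$ clusters. Obtain a cycle factor $F'$ from $F-F_1$ by adding an arc from the last to the first vertex of its path, if there is one.

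Then $R$ and $F'$ satisfy the corresponding condition of Lemma \ref{frac}, with $2\gamma$ and $\nu/4$ in place of $\gamma$ and $\nu$. Indeed, the degree bounds change by $O(\theta+d)$, and two sets with no arc between them in $R$ correspond to sets with at most $2dn^2$ arcs between them in $D$. Let $\phi:F'\to R$ be the resulting random homomorphism.

Delete the two vertices on each side of the added arc. Also delete at most $2n/L$ pairs of consecutive vertices, so that all remaining components of $F'$ have order at most $L$. Independently for each component, discard it with probability $\beta$, and otherwise map it to $R$ by a fresh copy of $\phi$. By Hoeffding's inequality, in some outcome at most $2\beta n$ vertices are discarded and each cluster receives at most $(1-\beta/2)n'/r$ vertices.

Embed the retained components one at a time into their assigned clusters. At least a $\beta/4$ fraction of every cluster is always unused, so the usual embedding lemma for regular pairs \cite{KS} applies at each step. The deleted and discarded vertices form a remainder.
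\end{proof}

\subsection{Completion of the non-extremal case and of Theorem \ref{main1}}
Proposition \ref{nonext} follows by applying Lemma \ref{cover} to the embedding given by Lemma \ref{absorb}.

\begin{proof}[Proof of Theorem \ref{main1}]
If at least $\eps n$ vertices of $F$ lie outside triangles, then (N3) holds with $\nu\ll\eps$. Otherwise $F$ has $m\le q+\eps n/4$ cycles. Then $\delta^0(D)\ge\frac{n+m}2+\eps n/2$, and Theorem \ref{mt} applies.
\end{proof}

\section{Extremal case: proof of Theorem \ref{main2}}
Suppose that Theorem \ref{main2} fails for some $\eps>0$. Then there is a sequence of counterexamples $(D,F)$ with $n\to\infty$, where $F$ is the required directed cycle factor. We take each $D$ to be arc-minimal subject to $\delta^0(D)\ge\frac{n+q}2=n-a$. Asymptotic notation refers to this sequence, and bounds stated for all vertices of a set are uniform. We pass to subsequences freely, so each set considered has size $o(n)$ or $\Omega(n)$. In each case, $\eta>0$ is a constant much smaller than the relative sizes of the linear vertex classes.

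\subsection{Extremal cases and properties}
If $q=o(n)$, then the short odd cycles cover $o(n)$ vertices, so the long cycles cover $\Omega(n)$ vertices. By Proposition \ref{nonext}, we may therefore assume that one of the following holds.
\begin{itemize}
\item[\textbf{EC1}] $q=\Omega(n)$, and some set $S$ of $a$ vertices spans $o(n^2)$ arcs.
\item[\textbf{EC2}] $q=o(n)$, the long cycles cover $\Omega(n)$ vertices, and $e(O_0,I_1)=o(n^2)$ for some sets $O_0,I_1$ of size $n/2+o(n)$.
\item[\textbf{EC3}] All but $o(n)$ vertices of $F$ lie on triangles, and every set of $a$ vertices spans $\Omega(n^2)$ arcs.
\end{itemize}
Our treatment of EC1 follows the general pattern of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}. The four-class structure that arises in EC2 also appears in \cite{DKMOT,CWY}.

A vertex is \emph{out-poor} (\emph{in-poor}) to a set $X$ if it has fewer than $\eta n$ out-neighbours (in-neighbours) in $X$. It is \emph{poor} to $X$ if it is both. A pair $(X,Y)$ is \emph{full} if every vertex of $X$ dominates all but $o(n)$ vertices of $Y$, and every vertex of $Y$ is dominated by all but $o(n)$ vertices of $X$. The next lemma uses the exchange argument of Sauer and Spencer \cite{SS}.

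\begin{lemma}\label{embed}
Let $V(D)=E\cup V_1\cup\cdots\cup V_r$ be a partition with $r\le4$, $|E|=o(n)$ and each $|V_i|=\Omega(n)$. Suppose that some vertices of $F$ are placed bijectively on $E$, preserving the arcs among them. Suppose that the other vertices of $F$ are assigned to classes so that

(i) exactly $|V_i|$ vertices are assigned to $V_i$;

(ii) each arc between assigned vertices corresponds to a full pair of classes;

(iii) for each assigned vertex, $\Omega(n)$ vertices of its class are correctly joined to the images of its placed neighbours.

\noindent Then $D$ contains $F$.
\end{lemma}
\begin{proof}
Greedily embed and fix the $o(n)$ assigned vertices that have a placed neighbour. Call the other assigned vertices \emph{free}. Extend to a class-respecting bijection $\psi$ that preserves as many arcs as possible. If some arc is not preserved, it has a free end $u$. By fullness, all but $o(n)$ free vertices $u'$ in the class of $u$ have the following properties: $u'$ is not adjacent to $u$, the vertex $\psi(u')$ is correctly joined to the images of the neighbours of $u$, and $\psi(u)$ is correctly joined to the images of the neighbours of $u'$. Exchanging $\psi(u)$ and $\psi(u')$ preserves more arcs, a contradiction.
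\end{proof}

In our applications, $E$ is a union of disjoint directed paths of order at most $3$, called \emph{pieces}. Pieces are placed \emph{apart} if all the gaps that they leave on a cycle have at least two vertices. In that case (iii) involves only one end of one piece at a time.

\begin{fact}\label{match}
(i) Every set $K\subseteq V(D)$ with $a\le|K|\le2a$ spans $|K|-a$ disjoint arcs.

(ii) Let $G$ be a set of arcs. Suppose that every vertex lies on at most $2\eta n$ of them, and that at least $800\eta n$ vertices each lie on at least $k$ of them. Then $G$ contains $100k$ disjoint arcs.
\end{fact}
\begin{proof}
For (i), note that $\delta^0(D[K])\ge|K|-a$, and that a graph with minimum degree at least $k$ and at least $2k$ vertices has a matching of size $k$. For (ii), take a maximal matching in $G$.
\end{proof}

\subsection{Proof of Theorem \ref{main2} in EC1}
By Theorem \ref{tri}(i), some cycle of $F$ is not a triangle. Since $q=\Omega(n)$, there is a fixed odd $\ell=2k+1$ such that $F$ has $\Omega(n)$ cycles of length $\ell$. We take $\ell=3$ if possible. Put $T=V(D)\setminus S$. As $\delta^0(D)\ge|T|$, only $o(n^2)$ of the possible arcs between $S$ and $T$ are missing.

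\step{Case 1.1: every $a$-subset of $T$ spans $\Omega(n^2)$ arcs.} All but $o(n)$ vertices of $T$ are joined both ways to all but $o(n)$ vertices of $S$; call them \emph{typical}. Let $K$ be the set of vertices that are poor to $S$. Then $|K\triangle S|=o(n)$, and each vertex of $K$ misses at most $\eta n$ vertices of $T$ in each direction.

We greedily embed $o(n)$ disjoint $\ell$-cycles of two kinds. If $|K|>a$, take $|K|-a$ disjoint arcs in $K$, and extend each to an $\ell$-cycle with $k+1$ vertices in $K$ and $k$ typical vertices. Next, consider any vertex $v\notin K$ that is not typical. It has at least $\eta n$ neighbours in $S$ in some direction, and at least $q$ neighbours in $T$ in the other direction. Cover it by an $\ell$-cycle with $k$ vertices in $K$ and $k$ typical vertices.

Let $F'$ be the rest of $F$, and let $K'$ and $T'$ be the sets of unused vertices of $K$ and of unused typical vertices. Then $b=a(F')-|K'|$ satisfies $0\le b=o(n)$. Let $I$ be a maximum independent set of $F'$. The digraph $F'-I$ consists of at most $q$ disjoint arcs and some isolated vertices. There is at least one isolated vertex, since not every cycle of $F'$ is a triangle. We now remove $b$ vertices from $I$, and embed the resulting larger components of $F'-I$ in $T'$.

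If $\Omega(n)$ vertices of $F$ lie outside triangles, we choose the $b$ vertices outside triangles and pairwise at distance at least $5$. This creates $b$ paths of order at most $4$. They can be embedded greedily, because $\delta^0(D[T'])\ge q-o(n)$.

Otherwise we choose the $b$ vertices on triangles, and we need $b$ disjoint directed triangles in $T'$. Here $a$ and $q$ are both $n/3+o(n)$. Suppose that some $T^*\subseteq T'$ of size $|T|-o(n)$ spans no directed triangle. Let $X$ and $Y$ be the out- and in-neighbourhoods of a vertex in $D[T^*]$. Both have size at least $|T^*|/2-o(n)$, and $e(X,Y)=0$. As $X\cap Y$ is independent, the case assumption gives $|X\setminus Y|=\Omega(n)$. Each vertex of $X$ dominates all but $o(n)$ vertices of $T^*\setminus Y$. So $X\setminus Y$ spans a directed triangle, a contradiction. Hence the $b$ triangles can be found greedily.

Let $G$ be the underlying graph on the unused part of $T'$. It has order $a+q-o(n)$ and minimum degree $d\ge q-o(n)$. In both of the above cases $F'-I$ still has an isolated vertex. So to finish embedding $F'-I$, we need a matching in $G$ of a given size $q'\le q$, where $2q'<|V(G)|$. Suppose that the matching number $m^*$ of $G$ is less than $q'$. By the Tutte--Berge formula, there is a set $Z$ such that $G-Z$ has at least three odd components and
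\[q>m^*=|Z|+\sum_C\lfloor|C|/2\rfloor\ge|Z|+\tfrac32(d-|Z|),\]
where $C$ ranges over the components of $G-Z$. Hence $|Z|=q-o(n)$ and the sum is $o(n)$. So $G-Z$ has $a-o(n)$ isolated vertices, contrary to the case assumption.

Thus $F'-I$ embeds onto $T'$. Each position in $I$ can be filled by all but $o(n)$ vertices of $K'$, and each vertex of $K'$ can fill all but $2\eta n$ positions. Hall's theorem completes an embedding of $F$.

\step{Case 1.2: some $a$-subset $S_2$ of $T$ spans $o(n^2)$ arcs.} Put $S_1=S$ and $S_3=T\setminus S_2$, so that $|S_3|=q$. Only $o(n^2)$ arcs between different classes are missing. So after we set aside $o(n)$ \emph{atypical} vertices, all pairs of different classes are full. Let $K_i$ consist of the typical vertices of $S_i$ and the atypical vertices that are poor to $S_i$.

Any two classes contain at least $a+q$ vertices together. Hence each vertex is out-poor to at most one class and in-poor to at most one class. In particular, the sets $K_i$ are disjoint. Moreover, if $v\notin K_i\cup K_h$ with $i\ne h$, then
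\begin{equation}\label{role}
\text{$v$ has at least $\eta n$ in-neighbours in one of $S_i,S_h$ and at least $\eta n$ out-neighbours in the other.}
\end{equation}
Whenever $|K_i|>a$, choose $|K_i|-a$ disjoint arcs in $K_i$. In this situation $|S_i|=a-o(n)$, so each vertex of $K_i$ misses at most $2\eta n$ vertices outside $S_i$ in each direction.

Give colour $i$ to all vertices of $K_i$ except the heads of the chosen arcs. Since $n\le3a$, the other $o(n)$ vertices can be coloured so that each colour is used at most $a$ times. The head of a chosen arc in $K_i$ then has a colour other than $i$. The pieces are the chosen arcs and the remaining atypical vertices.

We put each piece on its own $\ell$-cycle, coloured $1,2,\ldots,1,2,3$ or $2,1,\ldots,2,1,3$. Every permutation $(i,j,h)$ of the colours occurs consecutively in one of these two colourings. A single vertex of colour $j$ goes in the middle of such a triple, chosen according to \eqref{role}. An arc in $K_i$ whose head has colour $j$ goes on the first two terms of $(i,j,h)$. Its outer neighbours then have colours other than $i$.

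Let $F'$ be the rest of $F$, and let $b_i$ be the number of times that colour $i$ must still be used. Then $b_1,b_2\le a(F')$, and also $b_3\le a(F')$ if $\ell=3$. If $\ell>3$, then $F$ has $o(n)$ triangles, so $a\ge2q-o(n)$ and again $b_3\le a(F')$. Choose integers $d_{C,i}\ge0$, indexed by the cycles $C$ of $F'$ and the colours $i$, with
\[\sum_id_{C,i}=3\lfloor|C|/2\rfloor-|C|\qquad\text{and}\qquad\sum_Cd_{C,i}=a(F')-b_i.\]
These exist because the prescribed row and column sums are nonnegative and have the same total. The three numbers $\lfloor|C|/2\rfloor-d_{C,i}$ lie between $0$ and $\lfloor|C|/2\rfloor$ and have sum $|C|$. So $C$ has a proper colouring with these class sizes: fill the positions $1,3,5,\ldots,2,4,\ldots$ colour by colour, starting with a most frequent colour. Now Lemma \ref{embed} embeds $F$.

\subsection{Proof of Theorem \ref{main2} in EC2}
Let $O_1$ and $I_0$ be the complements of $O_0$ and $I_1$. By the degree condition, all but $o(n^2)$ pairs in $O_0\times I_0$ and in $O_1\times I_1$ are arcs. Also $e(O_1,I_0)=o(n^2)$. Otherwise some arc $uv$ would have $d^+(u),d^-(v)\ge n/2+\Omega(n)$, contrary to the minimality of $D$.

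Put $W_{ij}=I_i\cap O_j$. Then $|W_{00}|=|W_{11}|+o(n)$ and $|W_{01}|=|W_{10}|+o(n)$. We set aside $o(n)$ \emph{atypical} vertices, including all vertices in classes of size $o(n)$, so that every typical $v\in W_{ij}$ satisfies
\[|N^-(v)\triangle O_i|=o(n)\qquad\text{and}\qquad|N^+(v)\triangle I_j|=o(n).\]

\step{Case 2.1: $|W_{00}|=o(n)$.} Put $X=W_{01}$ and $Y=W_{10}$. Let $K_X$ and $K_Y$ be the sets of vertices that are poor to $X$ and to $Y$, respectively. They contain the typical vertices of $X$ and of $Y$. Each vertex of $K_X$ misses at most $2\eta n$ vertices of $Y$ in each direction, and symmetrically for $K_Y$. Give these vertices the labels $X$ and $Y$, and call the other vertices \emph{neutral}. A neutral vertex has at least $\eta n$ in-neighbours in one of $X,Y$ and at least $\eta n$ out-neighbours in the other.

We adjust the labels so that each is used exactly $t$ times, for some $t\le a$. We may merge the ends of an arc inside $K_X$ or $K_Y$ into a \emph{double}, which carries its label only once. Assume that $x=|K_X|\ge|K_Y|$. If $x>a$, form $x-a$ doubles in $K_X$ by Fact \ref{match}(i). If $|K_Y|\ge a$, do the same in $K_Y$, and take $t=a$.

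If $|K_Y|<a$, give the label $Y$, one at a time, to neutral vertices that are neither in-poor nor out-poor to $X$. Stop when the labels are balanced. Suppose that we run out of such vertices when the label $Y$ is used $y<\min\{x,a\}$ times. Each remaining neutral vertex is then poor to $X$ in exactly one direction. Call an arc \emph{extra} if it joins a typical vertex of $X$ either to a vertex of $K_X$, or to a neutral vertex in the poor direction of the latter. Each typical vertex of $X$ lies on at least
\[(n+q)-2y-(n-x-y)\ge x-y\]
extra arcs. By Fact \ref{match}(ii), there are $\min\{x,a\}-y$ disjoint extra arcs avoiding the existing doubles. Turn those inside $K_X$ into doubles. Turn each of the others into a piece, and give its neutral end the label $Y$. This end has at least $\eta n$ neighbours in $X$ in the direction not used by the arc. The labels are now balanced, and $t\le a$.

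The pieces are these arcs, the doubles and the remaining atypical vertices. Call the doubles and the remaining neutral vertices \emph{odd} pieces. There are $n-2t=q+2(a-t)$ of them. Give one to each odd cycle, and distribute the others in pairs among the long cycles. Put all other pieces on long cycles too. As there are $o(n)$ pieces, we can ensure that each long cycle $C$ receives at most $|C|/5$ of them.

On each cycle, let the labels $X$ and $Y$ alternate, skipping the neutral vertices and counting each double once. Insert each neutral vertex in the direction that its neighbourhoods allow. This is consistent, because the number of odd pieces on $C$ has the parity of $|C|$. The pieces can be placed apart, since a gap of two or three vertices connects any two of them. The only exception is a double on a triangle, and there its ends have $\Omega(n)$ suitable common neighbours. Each cycle uses the two labels equally often, so Lemma \ref{embed} embeds $F$.

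\step{Labellings.} From now on $|W_{00}|=\Omega(n)$. For $c\in\{0,1\}$, let $I_c^*$ be the set of vertices with at least $\eta n$ typical in-neighbours in $O_c$. Let $O_c^*$ be the set of vertices with at least $\eta n$ typical out-neighbours in $I_c$. On typical vertices these sets agree with $I_c$ and $O_c$, and $I_0^*\cup I_1^*=O_0^*\cup O_1^*=V(D)$.

A \emph{boost} for $I_c^*$ is an arc from a typical vertex of $W_{cc}$ to a vertex outside $I_c^*$. Applying it means adding its head to $I_c^*$. Boosts for $O_c^*$ are defined symmetrically. Suppose that $k=\lceil n/2\rceil+1-|I_c^*|$ is positive, and note that $k=o(n)$. Each typical vertex of $W_{cc}$ lies in $I_c^*$, so it has at least $k$ out-neighbours outside $I_c^*$. Fact \ref{match}(ii) therefore gives $100k$ disjoint boosts. The same holds for $O_c^*$. For each deficient set, in increasing order of $k$, choose $k+2$ boosts disjoint from each other and from all those chosen before, and apply them. Now
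\begin{equation}\label{sizes}
|I_0^*|,\ |I_1^*|,\ |O_0^*|,\ |O_1^*|\ \ge\ \lceil n/2\rceil+1,
\end{equation}
and each boosted set has size $\lceil n/2\rceil+3$.

A \emph{labelling} gives each vertex $v$ an in-colour $i$ and an out-colour $j$ with $v\in I_i^*\cap O_j^*$, so that in-colour $1$ and out-colour $1$ are used the same number $t$ of times. We call $ij$ the \emph{type} of $v$. The types $01$ and $10$ then occur equally often, say $\xi$ times each. The vertices of $I_0^*\cap I_1^*$ are \emph{in-flexible}, and those of $O_0^*\cap O_1^*$ are \emph{out-flexible}. By \eqref{sizes}, labellings exist for every $t$ with $\lfloor n/2\rfloor-1\le t\le\lceil n/2\rceil+1$. When $t=\lfloor n/2\rfloor$, both in-colours occur on in-flexible vertices and both out-colours occur on out-flexible vertices.

The pieces of a labelling are the boosts whose new colour it uses, together with the remaining atypical vertices. There are $o(n)$ of them, and every other vertex of $W_{ij}$ has type $ij$. If we colour the arcs of $F$ with $0$ and $1$, then each vertex of $F$ also gets a type, from its incoming and outgoing arcs. To apply Lemma \ref{embed}, we need such a colouring with the correct number of vertices of each type and with suitable positions for the pieces.

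\step{Case 2.2: $|W_{01}|=\Omega(n)$.} Fix any labelling. Consider a piece whose first vertex has in-colour $i$ and whose last vertex has out-colour $j$. For some $i'$ and $j'$, its first vertex has $\Omega(n)$ in-neighbours in $W_{i'i}$ and its last vertex has $\Omega(n)$ out-neighbours in $W_{jj'}$. Its \emph{block} consists of vertices of types $0i'$ and $i'i$, then the piece, and then vertices of types $jj'$ and $j'0$. A block has at most six vertices, uses the types $01$ and $10$ equally often, and can be inserted into any arc of colour $0$.

Distribute the blocks among the long cycles, giving at most $(|C|-3)/6$ to each $C$. Shorten these cycles by the total order of their blocks, and call the result $F^-$. We must colour $F^-$ with a prescribed number $\Omega(n)$ of vertices of each type, where the types $01$ and $10$ are each needed $\xi'$ times.

Since $F^-$ has $o(n)$ odd cycles, we have $\xi'\le a(F^-)$. So we can write $\xi'=\sum_C\xi_C$ with $0\le\xi_C\le|C|/2$, summing over the cycles of $F^-$. If $F^-$ has at most $\xi'$ cycles, we make every $\xi_C$ positive. Otherwise we take every $\xi_C\le1$, with $\xi_C=1$ on all shortened cycles and on the two longest cycles.

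A cycle with $\xi_C=0$ is coloured entirely $0$ or entirely $1$. A cycle with $\xi_C>0$ receives $\xi_C$ vertices of each of the types $01$ and $10$, and its other vertices can be split arbitrarily between the types $00$ and $11$. If some $C$ has $\xi_C=0$, then the two longest cycles supply at least $2|C|-4\ge|C|-1$ such adjustable vertices. Hence the total number of vertices of type $00$ can take every value from $0$ to $|V(F^-)|-2\xi'$. Choose the required value, insert the blocks, and apply Lemma \ref{embed}.

\step{Case 2.3: $|W_{01}|=o(n)$.} Now all typical vertices lie in $W_{00}\cup W_{11}$, and every labelling has $\xi=o(n)$ and $t=n/2+o(n)$. It suffices to colour exactly $t$ arcs of $F$ with $1$, and to place the pieces containing vertices of types $01$ and $10$ apart, exactly at the colour changes. The other pieces have order at most $2$. They can then be placed apart within the monochromatic parts, because $F$ has only $o(n)$ triangles.

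Suppose first that some labelling has $\xi\ge2$. Pair the pieces containing type $01$ with those containing type $10$. Distribute the pairs among the long cycles, giving at most $|C|/16$ to each $C$. We use the two longest cycles, or the unique long cycle if there is only one. A pair together with two gaps needs at most eight vertices. So on each cycle used, at least half of the arcs can be split freely between the two colours by lengthening the gaps. The number of these adjustable arcs is at least the length of any unused cycle, and each unused cycle can be coloured entirely $0$ or entirely $1$. Hence we can achieve the required $t$, and $D$ contains $F$.

We may therefore assume that $\xi\le1$ for every labelling, even after two further disjoint boosts. It follows that
\begin{equation}\label{three}
\text{there are at most three in-flexible and at most three out-flexible vertices.}
\end{equation}
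Indeed, suppose that there are at least four in-flexible vertices. For some $t$ within one of $\lfloor n/2\rfloor$, each in-colour must be given to at least two of them. Fix the out-colours for this $t$. Two in-flexible vertices have the same out-colour, and giving both the opposite in-colour yields $\xi\ge2$. The argument for out-flexible vertices is symmetric.

By \eqref{sizes} and \eqref{three}, no boosts were applied, and by the symmetry between the colours we may assume that $|I_1^*|=\lceil n/2\rceil+1$. Fix a labelling with $t=\lfloor n/2\rfloor$. We may assume that $\xi=1$, since if $\xi=0$ we can exchange the in-colours of two in-flexible vertices. Let $x$ and $y$ be the vertices of types $01$ and $10$. Exactly $t-1$ vertices have type $11$.

We claim that there are a cycle $C$ of length at least $15$ and a union $F^1$ of other cycles such that $s=t-|V(F^1)|$ satisfies $0\le s\le|C|-3$. Let $C$ be a longest cycle, and add the other cycles to $F^1$ one at a time while its order stays at most $t$. If all are added, then $s=|C|-\lceil n/2\rceil$ and we are done. Otherwise the next cycle $C'$ has length greater than $s$, and we are done unless $s\ge|C|-2$. In that case $|C'|\ge15$, and $F^1\cup C'$ has order $t+1$ or $t+2$. The cycles outside $F^1\cup C'$ then have total order between $t-2$ and $t$. We take their union as $F^1$, and $C'$ as $C$. This proves the claim.

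Colour $F^1$ with $1$, and colour all other cycles except $C$ with $0$. There are four possibilities.

\smallskip
\emph{Subcase $s\ge3$.} Colour $s$ consecutive arcs of $C$ with $1$ and the rest with $0$. Place $x$ and $y$ at the colour changes, where they are apart.

\smallskip
\emph{Subcase $s=2$.} Let $N$ be the set of typical out-neighbours of $x$ in $W_{11}$, so that $|N|\ge\eta n$. Suppose that no vertex of $N$ dominates $y$. Since $|I_1^*|=\lceil n/2\rceil+1$, each vertex of $N$ then has an out-neighbour outside $I_1^*$. Each such out-neighbour has fewer than $\eta n$ in-neighbours in $N$, so we find two disjoint boosts. Applying them gives at least four in-flexible vertices, contrary to \eqref{three}. Hence $x\to z\to y$ for some $z\in N$. Place the piece $xzy$ on $C$, and colour its two arcs $1$ and the rest of $C$ with $0$.

\smallskip
\emph{Subcase $s=1$.} If $x\to y$, place this arc on $C$ as its only arc of colour $1$. Otherwise, since $t-1<\delta^0(D)$, the vertex $x$ has an out-neighbour $x'$ of type $00$, and $y$ has an in-neighbour $y'$ of type $00$. Colour $C$ with $0$, and place the pieces $xx'$ and $y'y$ apart on it, or the single piece $xx'y$ if $x'=y'$. Then $x$ and $y$ act as vertices of type $00$, and $F^1$ has the required order $t-1$.

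\smallskip
\emph{Subcase $s=0$.} It suffices to find a labelling with the same $t$ and with $\xi=0$, and then to colour $C$ with $0$. For $c\in\{0,1\}$, choose an in-flexible vertex $u_c$ of in-colour $c$ and an out-flexible vertex $w_c$ of out-colour $c$. To \emph{flip} $u_c$ or $w_c$ is to change its in-colour or its out-colour, respectively. Call $x$ and $y$ \emph{special}. If $u_0$ or $w_1$ is special then it equals $x$, and if $u_1$ or $w_0$ is special then it equals $y$.

Flipping $u_0$ and $u_1$ preserves $t$. It gives $\xi=0$ if both are special, and $\xi=2$ if neither is. So we may assume that exactly one of them, $u_c$, is not special. Likewise, we may assume that exactly one $w_d$ is not special. If $c\ne d$, then performing all four flips gives $\xi=2$. If $c=d$ and $u_c\ne w_c$, then flipping $u_c$ and $w_c$ gives $\xi=2$. Hence $c=d$ and $u_c=w_c$. Performing all four flips now preserves $t$ and gives $\xi=0$.

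\smallskip
In every subcase Lemma \ref{embed} embeds $F$.

\subsection{Proof of Theorem \ref{main2} in EC3}
Here $a=n/3+o(n)$ and $\delta^0(D)\ge2n/3-o(n)$. So any two vertices have at least $n/3-o(n)$ common neighbours in any prescribed directions. By Theorem \ref{tri}(i), $F$ has a cycle $C$ of length at least $4$. Suppose that $\Omega(n^2)$ arcs must be added to $D$ to create a copy of $Ex(n)$. Then we embed all cycles of length at least $4$ greedily, and apply Theorem \ref{tri}(ii) to the rest.

Otherwise, all but $o(n)$ vertices lie in three classes $A_0,A_1,A_2$ of size $n/3+o(n)$ such that the pairs $(A_i,A_i)$ and $(A_i,A_{i+1})$ are full. Greedily cover the other vertices by disjoint directed triangles, and embed all cycles of length at least $4$ except $C$. For any $i$, we may assign one vertex of $C$ to each class, a further vertex to $A_i$, and the other $|C|-4$ vertices to $A_0$, so that the classes appear in cyclic order along $C$. Choose $i$ so that the numbers $b_0,b_1,b_2$ of vertices left in the classes satisfy $b_1+2b_2\equiv0\pmod3$. Since $3$ divides $b_0+b_1+b_2$, we get $b_0\equiv b_1\equiv b_2\pmod3$. Assign at most two triangles across the three classes, and all remaining triangles inside the classes. Lemma \ref{embed}, applied to the unused vertices, completes the embedding.

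Thus $D$ contains $F$ in each of EC1, EC2 and EC3. This contradiction proves Theorem \ref{main2}.\qed

\section{Concluding remarks}
We expect that the restriction on the partition in Theorem \ref{main2} is unnecessary.

\begin{conjecture}\label{full}
Let $n=n_1+\cdots+n_m$ be sufficiently large, with each $n_i\ge3$. Then every $n$-vertex digraph $D$ with $\delta^0(D)\ge\sum_i\lceil n_i/2\rceil$ contains disjoint directed cycles of lengths $n_1,\ldots,n_m$.
\end{conjecture}

A proof will have to handle further extremal digraphs, at least for $4$-cycles. Blow up a directed triangle so that each class has $n/4+1$ vertices, and add a set $T$ of $n/4-3$ vertices joined both ways to all other vertices. This digraph has minimum semi-degree $n/2-2$ and is $\nu$-stable for a fixed $\nu>0$. Every directed $4$-cycle meets $T$, so there is no factor of directed $4$-cycles. Thus stability alone cannot make up for a small loss in the degrees in this case.

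For general orientations, the asymptotic problem is now reduced to cycles of net length two.

\begin{problem}
Can the term $p$ be omitted from Theorem \ref{main1}?
\end{problem}

By the proof of Lemma \ref{frac}, it would suffice to find, under the hypothesis of Lemma \ref{key}, a random homomorphism of each such cycle whose expected loads are proportional to $\mu$. An exact result for all orientations needs a correction term, since the threshold for an antidirected Hamilton cycle is $n/2+1$ \cite{DM}.

\end{document}
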